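# Counting horoballs: a short proof of the Agol–Culler–Shalen homology bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a closed orientable hyperbolic 3-manifold $M$ of volume at most $1.22$ satisfies $\dim H_1(M;\mathbb F_2)\le 3$, and $\dim H_1(M;\mathbb F_p)\le 2$ for every odd prime $p$. The original proof uses the $\log 3$ theorem, the tameness and density theorems, and hyperbolic Dehn surgery. We replace all four by one integral and the fact that a finite forest has no more edges than vertices.

## 1. Introduction

For a space or a group, write $d_p(\cdot)=\dim H_1(\,\cdot\,;\mathbb F_p)$.

**Theorem.** *Let $M$ be a closed orientable hyperbolic 3-manifold with $\operatorname{vol}M\le 1.22$. Then $d_2(M)\le 3$, and $d_p(M)\le 2$ for every odd prime $p$.*

### Previous work

Agol, Culler and Shalen [ACS, Theorem 1.1] proved this for $p\ne7$. They also proved that $d_7(M)\le3$, and that $d_7(M)\le 2$ if $\operatorname{vol}M\le1.182$. So the statement above contains their theorem. The exception at $7$ can also be removed by combining their argument with later computer-assisted work of Gabai and Trnkova [GT]. The classification of closed manifolds of small volume in [GHMTY] reaches only volume $1.01749$.

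The proof in [ACS] drills out a shortest geodesic and shows that the resulting cusp has volume less than $\pi$. Its central step is that large homology would force the cusp to have volume at least $\pi$. That step uses:

- the $\log 3$ theorem and the tube estimates of [ACCS], which rest on paradoxical decompositions of Patterson–Sullivan measures;
- the tameness theorem of Agol and Calegari–Gabai;
- the density theorem of Ohshika and Namazi–Souto;
- Thurston's Dehn surgery theorem, with geometric convergence of tubes to cusps.

Agol [A2, §3] later isolated the underlying statement, which is Lemma 1 below. He proved it with the same machinery and remarked that a more direct argument should be possible. I know of no earlier proof that avoids this machinery.

### What is new

1. Lemma 1 is proved by an elementary count. None of the results in the list above is used.
2. The several covering and filling arguments of [ACS, §§5–6] become one count of cusps, valid for all primes (Lemma 3).
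3. Manifolds whose shortest geodesic has a thin tube are treated by one group-theoretic argument (Lemma 4), which adapts that of Shalen and Wagreich [SW]. It needs neither the identification of the manifold Vol3 nor the table of tube volumes used in [ACS, §7]. It also removes the exception at $7$.

The drilling strategy, the subgroup $\langle P,g\rangle$ considered below, and the estimate in §6 come from [ACS], but no lemma of that paper is assumed. Two deep outside results used there remain: the computer-assisted tube theorem (A), and the drilling inequality (B), which depends on Perelman's work.

## 2. Quoted results

Let $M$ be a closed orientable hyperbolic 3-manifold and $C$ a shortest closed geodesic, of length $L$. Let $R$ be the radius of the maximal embedded open tube about $C$.

**(A) Thin tubes** (Gabai–Meyerhoff–N. Thurston [GMT, §1, Definition 1.27 and Proposition 1.28]). *If $R\le\frac12\log3$, then $\pi_1M$ contains non-commuting elements $x,y$ for which one of the following words is trivial. Here $X=x^{-1}$ and $Y=y^{-1}$.*

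| word | exponent sums in $x,y$ |
|---|---|
| `xyXyyXyxyy` | $(0,6)$ |
| `XXyXYXYxYXYXyXXyy` | $(-7,0)$ |
| `XyxyxYxxYxyxyXyy` | $(4,4)$ |
| `XXyxyXXyyXYXyXYxYXYxxYXYxYXyXYXyy` | $(-7,0)$ |
| `XXyxyXyxYxyxYxyXyxyXXyyXYXyXYXyy` | $(-4,8)$ |
| `XyXYXyXyxyxYxyxy` | $(0,4)$ |
| `XYXyXYxYXyXYXyxy` | $(-4,0)$ |

The element $x$ represents $C$, and $y$ carries its axis to a nearest translate. The words are the first "quasi-relators" of the seven exceptional regions of [GMT]; they are also listed in [ACS, §7]. On its region, each word has smaller translation length than $x$, and so is trivial in $\pi_1M$. We use only that **no pair of exponent sums is divisible by the square of an odd prime**.

**(B) Drilling** (Agol–Dunfield [AST, Proposition 10.1]; see [A1] for the existence of the metric). *The complement $M-C$ is homeomorphic to a one-cusped hyperbolic manifold $N$ with*
$$\operatorname{vol}N\le\coth^3(2R)\left(\operatorname{vol}M+\tfrac\pi2L\tanh R\,\tanh 2R\right).$$

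**(C) Tube packing** (Przeworski [P, Theorem 4.3]). *The volume $\pi L\sinh^2R$ of the tube is at most $h(R)\sinh R\cdot\operatorname{vol}M$, where*
$$h(R)=\frac{\arcsin\big(1/(2\cosh R)\big)}{\operatorname{arsinh}\big(\tanh R/\sqrt3\big)}.$$

**(D) Horoball packing** (Böröczky [B]; see also [Me]). *An embedded horoball neighbourhood of a cusp in a finite-volume hyperbolic 3-manifold $N$ has volume at most $(0.85327\ldots)\operatorname{vol}N$.*

We also use Scott's compact core theorem [Sc] and the following classical facts.

- **Half lives, half dies.** If the boundary of a compact orientable 3-manifold $K$ consists of $c$ tori, then the image of $H_1(\partial K;\mathbb F_p)$ in $H_1(K;\mathbb F_p)$ has dimension $c$.
- **Stallings [St].** A homomorphism of groups that is bijective on $H_1(\,\cdot\,;\mathbb Z)$ and surjective on $H_2(\,\cdot\,;\mathbb Z)$ induces isomorphisms modulo every term of the lower central series. It is therefore injective if its domain is residually nilpotent.
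- **Gruenberg [G].** A free product of residually finite-$p$ groups is residually finite-$p$. In particular, $\mathbb Z^r*\mathbb Z$ is residually nilpotent.

A *Kleinian group* will mean a discrete torsion-free subgroup of $\mathrm{PSL}_2(\mathbb C)$.

## 3. Counting horoballs

**Lemma 1.** *Let $Q=P*\langle g\rangle\cong\mathbb Z^2*\mathbb Z$ be a Kleinian group. Suppose that $P$ preserves a horoball $B$ and that $gB$ is externally tangent to $B$. Then $\operatorname{vol}(B/P)\ge\pi$.*

*Proof.* Let $T$ be the graph with vertex set $Q/P$ and with one edge for each $\gamma\in Q$, joining $\gamma P$ to $\gamma gP$. By the normal form in the free product, $T$ is a tree.

Fix $s>0$. Let $B_s$ be the open $s$-neighbourhood of $B$, and put $\Lambda_s=B_s\cap gB_s$. For $z\in\mathbb H^3$ define
$$v(z)=\#\{\gamma P\in Q/P: z\in\gamma B_s\},\qquad e(z)=\#\{\gamma\in Q: z\in\gamma\Lambda_s\}.$$
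The vertices counted by $v(z)$ span a subgraph of $T$ with exactly $e(z)$ edges. This subgraph is a forest, so
$$e(z)\le v(z).$$
(The inequality is trivial if $v(z)=\infty$.)

Integrate over a fundamental domain $F$ for $Q$. The sets $\gamma^{-1}F$ tile $\mathbb H^3$ as $\gamma$ runs over $Q$. They tile a fundamental domain for $P$ as $\gamma$ runs over representatives of $Q/P$. Hence
$$\operatorname{vol}\Lambda_s=\int_Fe\ \le\ \int_Fv=\operatorname{vol}(B_s/P)=e^{2s}\operatorname{vol}(B/P).\tag{1}$$

To compute the left side, use upper half-space coordinates $(w,t)\in\mathbb C\times(0,\infty)$ in which $B=\{t>1\}$ and $gB$ is based at $0$. Reflection in the hemisphere $|w|^2+t^2=1$ exchanges $B_s$ and $gB_s$. It cuts $\Lambda_s$ into two congruent halves, one of which is $\{t>e^{-s},\ |w|^2+t^2<1\}$. Thus
$$\operatorname{vol}\Lambda_s=2\int_{e^{-s}}^1\frac{\pi(1-t^2)}{t^3}\,dt=\pi\,(e^{2s}-1-2s).$$
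Divide (1) by $e^{2s}$ and let $s\to\infty$. ∎

Averaging the edge count of a forest is a familiar device in percolation theory; see Häggström [H]. The last integral also appears in [GMM, §3], where it is credited to Cao and Meyerhoff.

**Remark** (not needed below). The same count proves the $\log(2k-1)$ theorem, in the form obtained in [ACS, Theorem 4.1] from tameness and density. Let $\gamma_1,\dots,\gamma_k$ freely generate a Kleinian group. Let $B_s$ now be the ball of radius $s$ about a point $o$, and put $\ell_i=\operatorname{dist}(o,\gamma_io)$. Using the Cayley tree for $T$ gives
$$\sum_i\operatorname{vol}(B_s\cap\gamma_iB_s)\le\operatorname{vol}B_s.$$
Half of $B_s\cap\gamma_iB_s$ is the part of $B_s$ beyond a plane at distance $\ell_i/2$ from $o$. That plane fills the fraction $\frac12(1-\tanh(\ell_i/2))=1/(1+e^{\ell_i})$ of the visual sphere at $o$. Dividing by $\operatorname{vol}B_s$ and letting $s\to\infty$ gives $\sum_i1/(1+e^{\ell_i})\le\frac12$.

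## 4. A relation forces finite volume

The next lemma is known; see [JS, Theorem VI.4.1] and [A2, §3]. We include a proof.

**Lemma 2.** *Let $Q=\langle P,g\rangle$ be a non-abelian Kleinian group, and let $W=\mathbb H^3/Q$. Suppose that either $P\cong\mathbb Z$, or $P\cong\mathbb Z^2$ is the group of a cusp of $W$. If $W$ has infinite volume, then the natural map $P*\mathbb Z\to Q$ is an isomorphism.*

*Proof.* Let $r$ be the rank of $P$, and let $b_i$ be the Betti numbers of $W$. By Scott's theorem, $W$ is homotopy equivalent to a compact core $K$ with no boundary spheres. Since $Q$ is non-abelian, any torus in $\partial K$ cuts off a cusp. As the volume is infinite, some component of $\partial K$ has genus at least $2$. Therefore
$$1-b_1+b_2=\chi(K)=\tfrac12\chi(\partial K)\le-1.\tag{2}$$

We have $b_1\le r+1$, since $Q$ has $r+1$ generators. We also have $b_2\ge r-1$. Indeed, if $r=2$, a proper line running from the cusp to another end of $W$ meets the cusp torus exactly once, so this torus represents a primitive class of infinite order in $H_2(W;\mathbb Z)$.

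Now (2) forces $b_1=r+1$ and $b_2=r-1$. The first equality shows that the surjection $P*\mathbb Z\to Q$ is bijective on $H_1(\,\cdot\,;\mathbb Z)$. The group $H_2(Q;\mathbb Z)=H_2(K;\mathbb Z)$ is free abelian, so it is zero if $r=1$ and is generated by the cusp torus if $r=2$. Thus the map is surjective on $H_2(\,\cdot\,;\mathbb Z)$. By the theorems of Stallings and Gruenberg, it is injective. ∎

## 5. Finite index bounds homology

**Lemma 3.** *Let $N$ be an orientable one-cusped hyperbolic 3-manifold of finite volume, with cusp group $P$. If some subgroup $Q=\langle P,g\rangle$ has finite index in $\pi_1N$, then $d_2(N)\le3$, and $d_p(N)\le2$ for odd $p$.*

*Proof.* Fix a prime $p$ and put $d=d_p(N)$. Let $A$ be the quotient of $H_1(N;\mathbb F_p)$ by the image of $P$. By half lives, half dies, $\dim A=d-1$. The image $\bar Q$ of $Q$ in $A$ is generated by the image of $g$, so it has dimension $\varepsilon\in\{0,1\}$. Let $N_Q$ be the finite cover of $N$ with group $Q$, and let $c$ be its number of cusps.

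The regular cover of $N$ with deck group $A/\bar Q$ has $p^{d-1-\varepsilon}$ cusps, because $P$ maps trivially to the deck group. It is covered by $N_Q$, so $c\ge p^{d-1-\varepsilon}$.

The cusps of $N_Q$ span a $c$-dimensional subspace of $H_1(N_Q;\mathbb F_p)$, and this subspace lies in the kernel of the surjection onto $\bar Q$. Since $Q$ has three generators, $c+\varepsilon\le3$.

Thus $p^{d-1-\varepsilon}\le3-\varepsilon$. For either value of $\varepsilon$ this gives $p^{d-2}\le2$, which is the assertion. ∎

**Lemma 4.** *Let $M$ be a closed orientable hyperbolic 3-manifold, and let $E=\langle x,y\rangle$ have finite index in $\pi_1M$. Then $d_2(M)\le3$. If $p$ is odd and $x,y$ satisfy a relation whose exponent sums $a,b$ are not both divisible by $p^2$, then $d_p(M)\le2$.*

*Proof.* Put $m=4$ if $p=2$, and $m=3$ if $p$ is odd. Suppose that $d_p(M)\ge m$. Among the finitely many subgroups between $E$ and $\pi_1M$, choose $G$ minimal subject to $d:=d_p(G)\ge m$. Put
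$$G_1=[G,G]G^p,\qquad G_2=[G,G_1]G_1^p,\qquad V=G/G_1\cong\mathbb F_p^d,\qquad Z=G_1/G_2.$$
Then $Z$ is an elementary abelian central subgroup of $G/G_2$. The five-term homology sequence gives an exact sequence
$$H_2(G;\mathbb F_p)\to H_2(V;\mathbb F_p)\to Z\to0.$$
The first term has dimension $d$ by Poincaré duality, and the second has dimension $d+\binom d2$. Hence $\dim Z\ge\binom d2$.

Let $n\le2$ be the dimension of the image of $E$ in $V$. Since $n<d$, the group $D=EG_1$ is a proper subgroup of $G$ containing $E$. Let $Z_0\le Z$ be the span of $x^p$, $y^p$ and $[x,y]$, and put $k=\dim Z_0\le 3$. The quotient $(D/G_2)/Z_0$ is elementary abelian of dimension $n+\dim Z-k$. Therefore
$$d_p(D)\ge\binom d2+n-k.\tag{3}$$

We now bound $k$.

- Suppose $n\le1$. The image of $E$ in $G/G_2$ lies in an abelian group $\langle u\rangle Z$, where $u=1$ if $n=0$. So $Z_0\le\langle u^p\rangle$, and $k\le n$.
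- Suppose $n=2$ and $p$ is odd. Then $x,y$ are independent in $V$, so $p$ divides both $a$ and $b$. In $G/G_2$ the relation takes the form $(x^p)^{a/p}(y^p)^{b/p}[x,y]^j=1$ for some $j$. By hypothesis this is a non-trivial linear dependence in $Z$, so $k\le2=n$.
- Suppose $n=2$ and $p=2$. Then $k\le3=n+1$.

For odd $p$, (3) gives $d_p(D)\ge\binom32=3$. For $p=2$ it gives $d_2(D)\ge\binom42-1=5$. In both cases $d_p(D)\ge m$, contradicting the minimality of $G$. ∎

## 6. Proof of the Theorem

Let $C$, $L$ and $R$ be as in §2.

**Case 1: $R\le\frac12\log3$.** Take $x,y$ as in (A). The group $\langle x,y\rangle$ is non-abelian and is not freely generated by $x,y$. By Lemma 2 with $P=\langle x\rangle$, it has finite covolume, and hence finite index in $\pi_1M$. The exponent sums in (A) satisfy the hypothesis of Lemma 4 for every odd prime. That lemma gives the conclusion.

**Case 2: $R>\frac12\log3$.** Let $N$ be the drilled manifold of (B). Since $\frac\pi2L\tanh R\tanh2R=\pi L\sinh^2R/\cosh2R$, statements (B) and (C) give
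$$\frac{\operatorname{vol}N}{\operatorname{vol}M}\le\coth^3(2R)+\coth^2(2R)\,\frac{h(R)}{2\cosh R}.$$
The functions $\coth 2R$, $h(R)$ and $1/\cosh R$ are positive and decreasing. So the right side is at most its value at $R=\frac12\log3$. At that point $\coth2R=\frac54$, $1/(2\cosh R)=\frac{\sqrt3}4$, and
$$h(R)=\frac{\arcsin(\sqrt3/4)}{\operatorname{arsinh}\big(1/(2\sqrt3)\big)}<\frac{0.44784}{0.2848}<1.5725.$$
Hence
$$\frac{\operatorname{vol}N}{\operatorname{vol}M}<\frac{125}{64}+\frac{25\sqrt3}{64}\cdot1.5725<3.0171.$$

Let $B/P$ be the maximal embedded cusp neighbourhood of $N$, where $B$ is a horoball with stabilizer $P\cong\mathbb Z^2$. By (D),
$$\operatorname{vol}(B/P)<0.8533\cdot3.0171\cdot1.22<3.141<\pi.$$

By maximality, there is $g\in\pi_1N$ with $gB$ externally tangent to $B$. The group $Q=\langle P,g\rangle$ is non-abelian, since $g$ moves the fixed point of $P$, and $B/P$ is a cusp of $\mathbb H^3/Q$. By Lemma 1, the natural map $P*\mathbb Z\to Q$ is not an isomorphism. By Lemma 2, $Q$ has finite covolume, and hence finite index in $\pi_1N$. By Lemma 3, $d_2(N)\le3$ and $d_p(N)\le2$ for odd $p$.

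Finally, $\pi_1N=\pi_1(M-C)$ surjects onto $\pi_1M$, so $d_p(M)\le d_p(N)$ for every prime $p$. ∎
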